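\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}

\begin{document}

\title[Smooth CR-mappings into real-algebraic sets]
{An elementary proof of the extension theorem for smooth CR-mappings
into real-algebraic sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Reflection principle, CR-map, real-algebraic set,
meromorphic extension, Hermitian form}

\maketitle

\section{Introduction and results}\label{int}

By the Schwarz reflection principle, a holomorphic function of one variable
that takes a real-analytic boundary arc continuously into a real-analytic
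curve can be continued across that arc. For CR-maps $f\colon M\to M'$ in
several variables, the corresponding assertion fails as soon as $M'$ contains
a holomorphic disc and $M$ carries a CR-function with no holomorphic
extension, since that function can serve as the parameter on the disc.
{\sc Meylan-Mir-Zaitsev} showed that complex curves in the target are the
only obstruction when $M$ is minimal, $M'$ is algebraic and $f$ is smooth.
(Throughout, smooth means $\mathcal C^\infty$.) The purpose of this note is
to give a short and elementary proof of their theorem. We write $\cE'$ for
the set of points at which $M'$ contains a complex-analytic germ of positive
dimension.

\begin{Thm}[{\cite[Theorem 1.1]{MMZ}}]\label{main}
Let $f\colon M\to M'$ be a smooth CR-map from a real-analytic CR-submanifold
$M\subset\C^N$, minimal at $p\in M$, to a real-algebraic CR-submanifold
$M'\subset\C^{N'}$. If $f$ has no holomorphic extension to a neighborhood of
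$p$ in $\C^N$, then $f(q)\in\cE'$ for all $q\in M$ near $p$.
\end{Thm}

For targets without complex curves, the case of a hypersurface $M$ goes back
to {\sc Pushnikov} \cite{Pu} (see also {\sc Coupet-Pinchuk-Sukhov}
\cite{CPS}), and the case of a generic $M$ of any codimension was also
obtained by {\sc Coupet-Damour-Merker-Sukhov} \cite{CDMS}.

In \cite{MMZ}, Theorem~\ref{main} and the other extension results are deduced
from a structure theorem for the graph $\Gamma_f$. We prove this stronger
statement as well, and our argument allows semialgebraic targets.

\begin{Thm}[cf.\ {\cite[Theorem 1.8]{MMZ}}]\label{graph}
Let $M\subset\C^N$ be a real-analytic CR-submanifold, minimal at $p$, and let
$M'\subset\C^{N'}$ be a real-algebraic submanifold or a semialgebraic set.
Let $f\colon M\to M'$ be a smooth CR-map with no holomorphic extension to a
neighborhood of $p$. Then, after shrinking $M$ around $p$, one can find an
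integer $n\ge1$, a neighborhood $\Delta$ of $M$ in $\C^N$ and a
complex-analytic set $\cZ\subset\Delta\times\C^{N'}$ containing $\Gamma_f$,
such that $A:=\cZ\cap(M\times M')$ has the following property. For each $q$
in a dense open subset of $M$, there are holomorphic coordinates
$(z,\tilde z')=(z,\varphi(z,z'))$ on a neighborhood $U_q$ of $(q,f(q))$ in
which
\begin{equation}\label{flat}
A\cap U_q=\{(z,z')\in U_q: z\in M,\
\tilde z'_{n+1}=\dots=\tilde z'_{N'}=0\}.
\end{equation}
In particular, $n\le N'-1$ unless $M'$ has interior points in $\C^{N'}$.
\end{Thm}

The earlier proofs known to us have two main components. The analytic one is
a meromorphic extension theorem for CR-quotients
$\Phi(\overline G,z)/\Psi(\overline G,z)$, where $G$ is a CR-map
(\cite[Theorem 2.6]{MMZa}; see also {\sc Damour} \cite{Dam}). It is proved in
a separate paper and rests on {\sc Tumanov}'s theorem \cite{Tu} and on the
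continuation of functions defined on wedges. The algebraic one is an
elimination of $\bar f$ from the equations of $M'$. In \cite{MMZ} this
involves an induction on the number of monomials in a relation and a second
elimination over a transcendence basis. We replace both components.

\begin{itemize}
\item A real polynomial equation for $f$ has the form $H(u,u)=0$, where $H$
is a Hermitian form and $u$ is a vector of monomials in $f$. If $S$ is the
span of $u$ and its iterated derivatives along $(1,0)$ vector fields, then
$u\in S$ and $u\perp S$. These two {\em linear} conditions imply the original
equation. Once $S$ is known to be meromorphic, they no longer involve
$\bar f$, and nothing remains to be eliminated.
\item It suffices to show that $S$ agrees on {\em some} open subset of $M$
with a family that is meromorphic in a {\em fixed} neighborhood of $p$. This
we obtain from Taylor series, by linear algebra along flows of vector fields.
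\end{itemize}

No wedges, attached discs or envelopes of meromorphy occur. Beyond textbook
material we use only the classical facts (F1)--(F4) of \S\ref{prelim}, each
of which is also used in \cite{MMZ}.

Several of the ingredients have a history. The closest predecessor of
\S\ref{mer} is the convergence theorem for ratios of formal series in
\cite[\S3]{MMZb}, which is proved with Artin's approximation theorem.
Linearity allows us to do without the latter and to obtain a domain that does
not depend on the series or on its center. This uniformity is what makes a
formal argument applicable to smooth maps. Propagation along Segre chains,
including the device of retracing a chain, is due to
{\sc Baouendi-Ebenfelt-Rothschild} \cite{BER96,BER}; for separate
algebraicity along curves and flows see {\sc Sharipov-Sukhov} \cite{SS} and
{\sc Merker} \cite{Me}. Hermitian forms are used to study real equations by
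{\sc D'Angelo} \cite{DA}, and linear spans of derivatives occur in
{\sc Forstneri\v c}'s work on maps into spheres \cite{Fo}. The space
$S\cap S^\perp$ is a linear version of the double reflection of
{\sc Diederich-Forn\ae ss} \cite{DF}. The use of the Zariski closure of the
graph is taken from \cite{Pu,CPS,MMZ}.

The meromorphic extension result is proved in \S\ref{mer} and applied to the
graph in \S\ref{zar}. The two theorems are derived in \S\ref{proofs}.

\section{Preliminaries}\label{prelim}

\subsection{Classical facts}
Our terminology is that of \cite{BER}. In particular, a submanifold is
{\em real-algebraic} if it lies in a real-algebraic set of the same
dimension. Let $M\subset\C^N$ be a real-analytic CR-submanifold.

\begin{enumerate}
\item[(F1)] $M$ is minimal at $p$ if and only if the $(0,1)$ vector fields,
their conjugates and the iterated brackets of these fields span $\C T_pM$.
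Locally, $M$ is a generic submanifold of a complex submanifold of $\C^N$.
Real-analytic CR-functions on $M$ locally extend holomorphically
({\sc Tomassini}). See \cite[Chapter I]{BER}.

\item[(F2)] If $M$ is connected and everywhere minimal, a smooth CR-function
that vanishes on a nonempty open set vanishes identically. Indeed, its
support is a union of CR-orbits ({\sc Treves} \cite[Chapter II]{Tr}), and $M$
is a single orbit. This does not depend on wedge extension.

\item[(F3)] A smooth submanifold contained in a real-analytic set of the same
dimension is real-analytic ({\sc Malgrange}
\cite[Chapter VI, Proposition 3.11]{Ma}). Hence a smooth germ $g$ that
satisfies a nontrivial polynomial equation with real-analytic coefficients is
real-analytic. (This covers complex-valued $g$: if $a$ is the leading
coefficient, then $|a|^2g$ and its conjugate are integral over the
real-analytic germs, hence so are $|a|^2\operatorname{Re}g$ and
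$|a|^2\operatorname{Im}g$.)

\item[(F4)] For a real-analytic submanifold $M'$, the set $\cE'$ is closed in
$M'$ ({\sc D'Angelo} \cite{DA}; see also \cite[Theorem 1.1]{ARS}).
\end{enumerate}

\subsection{The target}\label{target}
A real-algebraic submanifold $M'$ is locally semialgebraic. To see this, let
$Y\supset M'$ be an algebraic set of dimension $k=\dim M'$, let $Y_0$ be the
set of its nonsingular points of dimension $k$, and let $B'$ be an open ball
in which $M'\cap B'$ is closed. The set $M'\cap Y_0\cap B'$ is open and
closed in $Y_0\cap B'$. It is therefore a union of connected components of
that set, and so is semialgebraic. Since $\dim(Y\setminus Y_0)<k$, its
closure in $B'$ is $M'\cap B'$. (See \cite[Chapters 2 and 3]{BCR}.)

\section{Meromorphic extension along vector fields}\label{mer}

No CR-geometry is involved in this section. Let $\cX$ be a finite set of
holomorphic vector fields near $0\in\C^d$, none of which vanishes at $0$, and
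suppose that these fields and their iterated brackets span $\C^d$ at $0$. Fix
a ball $B$ centered at $0$, so small that they span at every point of $B$ and
that each $X\in\cX$ equals $\partial/\partial y_1$ in some holomorphic
coordinates $y$ on $B$ (depending on $X$).

For $q\in B$ and $X\in\cX$, let $\cR_q(X)$ be the set of formal series
$h\in\C[[x-q]]$ that can be written as
\begin{equation}\label{ratio}
h=\frac{\sum_{i=1}^l\lambda_i\phi_i}{\sum_{i=1}^l\lambda_i\psi_i},\qquad
\phi_i,\psi_i\in\cO(B),\quad \lambda_i\in\C[[x-q]],\quad X\lambda_i=0,
\end{equation}
with a denominator that does not vanish at $q$. This is a ring. It contains
$\cO(B)$, all formal solutions of $X\lambda=0$, and the inverse of each of
its elements that does not vanish at $q$. It is stable under the fields
$\partial/\partial y_j$, because they commute with $X$, and hence {\em under
every holomorphic vector field on $B$}. We put
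$\cR_q:=\bigcap_{X\in\cX}\cR_q(X)$.

\begin{Pro}\label{ext}
There is a ball $U\subset B$ centered at $0$ with the following property. Let
$h$ be a smooth function on a nonempty open set $\omega\subset U\cap\R^d$
whose Taylor series at each $q\in\omega$ lies in $\cR_q$. Then there are
$a,b\in\cO(U)$, $b\not\equiv0$, such that $bh=a$ on a nonempty open subset of
$\omega$.
\end{Pro}

For the proof we contract $U$ to the point $q$ along the flows $\exp(tX)$.
Given a ball $U\subset B$ and $q\in U$, put $D:=\{\tau\in\C:|\tau|<2\}$,
$G:=D\times U$ and $o:=(0,q)\in G$. A {\em chain} is a map
$\gamma\colon G\to B$ obtained from the constant map $q$ by finitely many
steps
\begin{equation}\label{step}
\gamma\mapsto\gamma':=\exp(sX)(\gamma),\qquad
X\in\cX,\quad s\in\cO(G),\quad s(o)=0,
\end{equation}
each of which is required to yield a holomorphic map $G\to B$. Since
$\gamma(o)=q$, the series $h\circ\gamma\in\C[[\tau,x-q]]$ is defined for
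every $h\in\C[[x-q]]$.

\begin{Lem}\label{contract}
There is a ball $U\subset B$ centered at $0$ such that for every $q\in U$
some chain satisfies $\gamma(\tau,q)\equiv q$ and $\gamma(1,x)\equiv x$.
\end{Lem}

\begin{proof}
Choose $\varepsilon>0$ such that all compositions of at most $2d$ flows of
fields in $\cX$, with times of modulus less than $\varepsilon$ and initial
point near $0$, are defined and stay in $B$. For $X_1,\dots,X_k\in\cX$ and
$|t_j|<\varepsilon$, write
$\Phi_t:=\exp(t_kX_k)\circ\dots\circ\exp(t_1X_1)$.

We select the $X_j$ as in {\sc Krener}'s proof \cite{Kr} of Chow's theorem.
Suppose that $t\mapsto\Phi_t(0)$ has rank $k<d$ at some point. Near that
point it parametrizes a $k$-dimensional submanifold of $B$. By the bracket
condition, some $X_{k+1}\in\cX$ is not everywhere tangent to this
submanifold, and appending $X_{k+1}$ gives rank $k+1$ at some point. Starting
from $k=0$, we reach $k=d$. The rank is then $d$ on a dense set, in
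particular at some $t^0$ with $|t^0_j|<\varepsilon/2$.

By the implicit function theorem, for $q$ and $x$ in a small ball $U$
centered at $0$, the equation $\Phi_t(q)=\Phi_{t^0}(x)$ has a holomorphic
solution $t=t(q,x)$ with $|t_j(q,x)|<\varepsilon/2$ and $t(q,q)=t^0$. Then
\[
\gamma(\tau,x):=\Phi_{\tau t^0}^{-1}\bigl(\Phi_{\tau t(q,x)}(q)\bigr)
\]
is a chain of $2d$ steps with the required properties.
\end{proof}

\begin{Lem}\label{linear}
For every chain $\gamma$ and every $h\in\cR_q$, the series $h\circ\gamma$
lies in the quotient field $K$ of $\cO(G)$.
\end{Lem}

\begin{proof}
We regard $K$ as a subfield of the quotient field $F$ of $\C[[\tau,x-q]]$.
The assertion is clear for the constant chain. Assume it for $\gamma$ and all
elements of $\cR_q$, and let $\gamma'$ be given by \eqref{step}. Write $h$ in
the form \eqref{ratio} for the field $X$ used in this step, and set
$g_i:=\psi_ih-\phi_i\in\cR_q$. From $\sum\lambda_ig_i=0$ and $X\lambda_i=0$
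we get $\sum\lambda_iX^kg_i=0$ for all $k$. Thus $\mu_i=\lambda_i\circ\gamma$
solves the linear system
\begin{equation}\label{system}
\sum_{i=1}^l\mu_i\cdot\bigl((X^kg_i)\circ\gamma\bigr)=0,\qquad k=0,1,2,\dots
\end{equation}
Evaluation at $o$ shows that this solution also satisfies
\begin{equation}\label{nonzero}
\sum_{i=1}^l\mu_i\cdot(\psi_i\circ\gamma')\ne0.
\end{equation}
Since $X^kg_i\in\cR_q$, the coefficients of \eqref{system} lie in $K$. Its
solution space in $F^l$ therefore has a basis in $K^l$, and one of the basis
vectors $\mu$ satisfies \eqref{nonzero}. After clearing denominators,
$\mu\in\cO(G)^l$. Taylor's formula in the variable $y_1$ gives
\[
g_i\circ\gamma'=\sum_{k\ge0}\frac{s^k}{k!}\,(X^kg_i)\circ\gamma,
\]
where the sum is formally convergent because $s(o)=0$. Hence \eqref{system}
implies $\sum\mu_i\cdot(g_i\circ\gamma')=0$, that is,
\[
h\circ\gamma'=\frac{\sum\mu_i\cdot(\phi_i\circ\gamma')}
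{\sum\mu_i\cdot(\psi_i\circ\gamma')}\in K.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition {\rm\ref{ext}}]
Take $U$ from Lemma~\ref{contract}. Fix $q\in\omega$, let $\gamma$ be the
corresponding chain, and let $h_q$ be the Taylor series of $h$ at $q$. By
Lemma~\ref{linear},
\[
\beta\cdot(h_q\circ\gamma)=\alpha\qquad
\text{with }\alpha,\beta\in\cO(G),\ \beta\not\equiv0.
\]
Because $\gamma(\tau,q)\equiv q$, each coefficient of $h_q\circ\gamma$ as a
series in $x-q$ is a polynomial in finitely many of the coefficients of
$\gamma$, and so is holomorphic for $\tau\in D$. The identity thus holds in
$\cO(D)[[x-q]]$, and we may set $\tau=1$ in it. If $\beta(1,\cdot)\equiv0$,
then $\alpha(1,\cdot)\equiv0$, and we divide both functions by $\tau-1$.
After finitely many such divisions, $\beta(1,\cdot)\not\equiv0$. Since
$\gamma(1,x)\equiv x$, setting $\tau=1$ yields
\begin{equation}\label{formal}
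b_qh_q=a_q\qquad\text{with }a_q,b_q\in\cO(U),\ b_q\not\equiv0.
\end{equation}

By uniqueness in the Weierstrass division theorem, \eqref{formal} implies
that $h_q$ converges. We finish with the usual category argument
(cf.\ {\sc Boas} \cite{Bo}). The relatively closed sets
\[
\{q\in\omega:|\partial^\kappa h(q)|\le j^{|\kappa|+1}\kappa!
\text{ for all multiindices }\kappa\},\qquad j=1,2,\dots,
\]
cover $\omega$, so one of them has an interior point $q$. Near this point $h$
is real-analytic, and \eqref{formal} is an identity between functions.
\end{proof}

\section{Real equations on the Zariski closure of the graph}\label{zar}

In this section $M\subset\C^N$ is a generic real-analytic submanifold of
CR-dimension $c$, minimal at $p=0$, and $f\colon M\to\C^{N'}$ is any smooth
CR-map.

\subsection{Coordinates and the Zariski closure}\label{setup}
By means of a real-analytic chart we identify $M$ near $0$ with a
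neighborhood of $0$ in $\R^d\subset\C^d$, where $d=N+c$. After a linear
change of coordinates in $\C^N$ we have $T_0M=\C^c\times\R^{N-c}$. The
functions $z_1,\dots,z_N,\bar z_1,\dots,\bar z_c$ on $M$ then have
independent differentials at $0$, so they extend to holomorphic coordinates
$(z,\chi)\in\C^N\times\C^c$ near $0\in\C^d$. The commuting fields
$L_j:=\partial/\partial\chi_j$ restrict to a basis of the $(0,1)$ vector
fields on $M$. Their conjugates $\bar L_j$ on $M$ also extend holomorphically
near $0\in\C^d$. By (F1), the results of \S\ref{mer} apply to
\[
\cX:=\{L_1,\dots,L_c,\bar L_1,\dots,\bar L_c\}.
\]
Let $U$ be the ball given by Proposition~\ref{ext}. Choose a polydisc
$\Delta\times\Delta'\subset U$ about $0$ in the coordinates $(z,\chi)$, and
shrink $M$ to a connected neighborhood of $0$ contained in it. Then $M$ is
everywhere minimal. These choices remain fixed.

Let $I$ be the ideal of all $P\in\cO(\Delta)[z']$ that vanish on $\Gamma_f$.
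Its zero set $\cZ\subset\Delta\times\C^{N'}$ is the {\em Zariski closure} of
$\Gamma_f$, and we put
\[
Z:=\cZ\cap(M\times\C^{N'}).
\]
The ideal $I$ is prime by (F2), and $I\cap\cO(\Delta)=0$ because $M$ is
generic. Let $n$ be the transcendence degree of the quotient field of
$\cO(\Delta)[z']/I$ over that of $\cO(\Delta)$.

\subsection{Passing from the graph to its closure}
We first treat equations that are holomorphic in $z'$.

\begin{Lem}\label{transfer}
If $P\in\cO(U)[z']$ vanishes on the graph of $f$ over a nonempty open set
$\omega\subset M$, then $P$ vanishes on $Z$.
\end{Lem}

\begin{proof}
Write $P=P(z,\chi,z')$ and apply $L^\alpha$ to the identity $P(z,\chi,f)=0$
on $\omega$. As $z$ and $f$ are CR, we find that for each $z\in\omega$ all
derivatives of $P(z,\cdot,f(z))$ vanish at $(\bar z_1,\dots,\bar z_c)$. This
function is therefore zero on $\Delta'$. So for each fixed $\chi\in\Delta'$
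the CR-function $z\mapsto P(z,\chi,f(z))$ vanishes on $\omega$, and hence on
$M$ by (F2). Thus $P(\cdot,\chi,\cdot)\in I$ for every $\chi\in\Delta'$,
which proves the lemma.
\end{proof}

The next statement is the main step of the proof.

\begin{Pro}\label{real}
Let $\rho$ be a real polynomial on $\C^{N'}$ such that $\rho\circ f=0$ on a
nonempty open set $\omega\subset M$. Then there is $b\in\cO(U)$,
$b\not\equiv0$, such that $\rho(z')=0$ for all $(q,z')\in Z$ with $b(q)\ne0$.
\end{Pro}

\begin{proof}
Let $\nu(z')\in\C^m$ be the vector of all monomials in $z'$ up to a
sufficiently high degree, including $1$. Then $\rho(z')=H(\nu(z'),\nu(z'))$
for a Hermitian form $H$ on $\C^m$, which we take to be linear in its first
argument. Consider the CR-map $u:=\nu\circ f$ and the spaces
\[
S_q:=\operatorname{span}\{\bar L^\alpha u(q):|\alpha|\ge0\}\subset\C^m,
\qquad q\in\omega.
\]
Since $\bar L_j\bar u=0$, applying $\bar L^\alpha$ to $H(u,u)=0$ gives
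$H(\bar L^\alpha u,u)=0$. Therefore
\begin{equation}\label{iso}
u(q)\in S_q,\qquad H(u(q),S_q)=0\qquad(q\in\omega).
\end{equation}

Shrink $\omega$ around a point where $\dim S_q$ takes its largest value $k$.
After reordering the monomials, we may assume that $k$ fixed vectors
$\bar L^\alpha u$ form a basis of $S_q$ for all $q\in\omega$, and that their
first $k$ coordinates form an invertible matrix. Let $e_1,\dots,e_k$ be the
basis whose first $k$ coordinates form the identity matrix. We claim that the
Taylor series at $q\in\omega$ of every entry of $e_i$ lies in $\cR_q$.
\begin{itemize}
\item The vector $\bar L_je_i$ is again a section of $S$, and its first $k$
coordinates vanish. Hence $\bar L_je_i=0$, and the series lies in
$\cR_q(\bar L_j)$.
\item Since $L_ju=0$, the Taylor series of the entries of $u$ lie in
$\cR_q(L_j)$. So do those of $\bar L^\alpha u$, because this ring is stable
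under holomorphic vector fields. By Cramer's rule, so do those of $e_i$.
\end{itemize}

Now apply Proposition~\ref{ext} to these entries one after another, shrinking
$\omega$ each time, and take a common denominator. We obtain $b\in\cO(U)$,
$b\not\equiv0$, and $v_i\in\cO(U)^m$ with $be_i=v_i$ on $\omega$. By
\eqref{iso}, the equations
\begin{equation}\label{two}
b\,\nu(z')=\sum_{i=1}^k\nu_i(z')\,v_i,\qquad
H(\nu(z'),v_i)=0\quad(1\le i\le k)
\end{equation}
hold on the graph of $f$ over $\omega$. They are polynomial in $z'$. Their
coefficients lie in $\cO(U)$, since on $M$ the conjugate of $v_i$ is the
restriction of the holomorphic map $x\mapsto\overline{v_i(\bar x)}$ on $U$.
By Lemma~\ref{transfer}, the equations \eqref{two} hold on all of $Z$.
Consequently, on $Z$,
\[
\bar b\,\rho(z')=H\bigl(\nu(z'),b\,\nu(z')\bigr)
=\sum_{i=1}^k\overline{\nu_i(z')}\,H(\nu(z'),v_i)=0.\qedhere
\]
\end{proof}

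\subsection{Straightening}
What remains is generic smoothness in characteristic zero. We include the
argument for completeness.

\begin{Lem}\label{smooth}
For each $q$ in a dense open subset of $M$, there are holomorphic coordinates
$(z,\tilde z')$ on a neighborhood $U_q$ of $(q,f(q))$ in which $Z\cap U_q$
equals the right-hand side of \eqref{flat}.
\end{Lem}

\begin{proof}
The derivations of a finitely generated field extension in characteristic
zero form a space whose dimension is the transcendence degree
\cite[Chapter II, \S17]{ZS}. In our case this says that the gradients
$\partial P/\partial z'$, $P\in I$, have rank $r:=N'-n$ modulo $I$. Renumber
the variables $z'$ and choose $P_1,\dots,P_r\in I$ with
\[
J:=\det\frac{\partial(P_1,\dots,P_r)}{\partial(z'_{n+1},\dots,z'_{N'})}
\notin I
\]
(where $J=1$ if $r=0$). By (F2), $J(q,f(q))\ne0$ for $q$ in a dense open
subset of $M$. For such $q$, the functions $z$ and
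$\tilde z':=(z'_1,\dots,z'_n,P_1,\dots,P_r)$ are coordinates near $(q,f(q))$.
Let $U_q$ be a small product $V\times W$ of polydiscs in these coordinates
that contains the graph of $f$ over $M\cap V$. Clearly $Z\cap U_q$ is
contained in the right-hand side of \eqref{flat}.

For the converse, note that for $j\le n$,
\[
\frac{\partial P}{\partial\tilde z'_j}=\frac1J\,
\det\frac{\partial(P,P_1,\dots,P_r)}{\partial(z'_j,z'_{n+1},\dots,z'_{N'})}.
\]
If $P\in I$, this determinant of size $r+1$ lies in $I$. Hence the
derivations $\partial/\partial\tilde z'_j$, $j\le n$, of
$\cO(\Delta)[z'][1/J]$ preserve the ideal generated by $I$. Fix
$z\in M\cap V$ and restrict $P\in I$ to the polydisc
$\{\tilde z'_{n+1}=\dots=\tilde z'_{N'}=0\}$ in $\{z\}\times W$. The
restriction vanishes to infinite order at $(z,f(z))$, and so vanishes
identically.
\end{proof}

\section{Proofs of Theorems \ref{graph} and \ref{main}}\label{proofs}

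\begin{proof}[Proof of Theorem {\rm\ref{graph}}]
By (F1), after a local holomorphic change of the coordinates $z$, we have
$p=0$ and $M$ is generic in a coordinate subspace. Everything constructed
over that subspace can be extended independently of the remaining variables,
so we may assume that $M$ is generic in $\C^N$. By \S\ref{target}, after
shrinking $M$ and intersecting $M'$ with a ball about $f(p)$, we may also
assume that $M'$ is semialgebraic. Membership in $M'$ is then determined by
the signs ($+$, $-$ or $0$) of finitely many real polynomials
$\rho_1,\dots,\rho_l$.

Take $\Delta$, $\cZ$, $Z$ and $n$ as in \S\ref{setup}. If $n=0$, each
component of $f$ satisfies a nontrivial polynomial equation over
$\cO(\Delta)$. Then $f$ is real-analytic by (F3) and extends holomorphically
near $p$ by (F1), contrary to the hypothesis. Hence $n\ge1$.

Fix $j$. We claim that for $q$ in a dense open subset of $M$, the sign of
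$\rho_j(z')$ is constant on a neighborhood of $(q,f(q))$ in $Z$. If
$\rho_j\circ f$ is nonzero on a dense set, this follows from continuity.
Otherwise $\rho_j\circ f$ vanishes on a nonempty open set, and by
Proposition~\ref{real}, $\rho_j$ vanishes on the part of $Z$ over the dense
open set $\{b\ne0\}\subset M$.

Let $q$ lie in the intersection of these $l$ dense open sets and the one from
Lemma~\ref{smooth}. Since $f(q)\in M'$ and all the signs are locally
constant, $Z$ is contained in $M\times M'$ near $(q,f(q))$. So $A$ and $Z$
coincide near this point, and Lemma~\ref{smooth} gives \eqref{flat} after
shrinking $U_q$. Finally, if $n=N'$, then \eqref{flat} shows that $f(q)$ is
an interior point of $M'$ in $\C^{N'}$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{main}}]
Shrink $M$ around $p$ as in Theorem~\ref{graph}. For $q$ in a dense subset of
$M$, the slice $z=q$ of \eqref{flat} is a complex manifold of dimension
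$n\ge1$ that passes through $f(q)$ and lies in $M'$. Thus $f(q)\in\cE'$ for
these $q$. Since $M'$ is real-analytic by (F3), the set $\cE'$ is closed in
$M'$ by (F4), and therefore $f(M)\subset\cE'$.
\end{proof}

\end{document}
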